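# A short proof of the low Mach number limit for non-isentropic, non-resistive MHD with ill-prepared data in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ou and Yang on uniform bounds and the incompressible limit for heat-conducting, non-resistive magnetohydrodynamics in a bounded domain with slip boundary conditions. All nonlinear terms are estimated at once, and the singular system is never differentiated more than once in space in an energy estimate. The top-order bounds come from two scalar relaxation equations. The main one is a damped transport equation for the pressure, estimated in $L^1$ in time. We bound the whole energy functional of Ou and Yang, under fewer hypotheses.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with outer normal $n$. Fix $\mu,\kappa>0$ and $\xi$ with $\lambda:=2\mu+\xi>0$; this includes the physical range $2\mu+3\xi\ge0$. The density is $\rho=1+\epsilon\sigma$, the temperature is $1+\epsilon\theta$, the velocity is $u$, and the magnetic field is $H$. Put
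$$U=(\sigma,u,\theta),\quad d=\operatorname{div}u,\quad q=\sigma+\theta,\quad Z=\epsilon\partial_t,\quad L=\lambda\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl}.$$
The equations are
$$\sigma_t+\epsilon^{-1}d=f_1,\qquad u_t+\epsilon^{-1}\nabla q-Lu=f_2,\qquad \theta_t+\epsilon^{-1}d-\kappa\Delta\theta=f_3,\tag{1}$$
$$H_t+u\cdot\nabla H=H\cdot\nabla u-Hd,\qquad\operatorname{div}H=0,\tag{2}$$
$$u\cdot n=0,\qquad n\times\operatorname{curl}u=0,\qquad\partial_n\theta=0\quad\text{on }\partial\Omega,\tag{3}$$
where, with $\Phi=2\mu|D(u)|^2+\xi d^2$ and $D(u)$ the symmetric gradient,
$$\begin{aligned}
f_1&=-\operatorname{div}(\sigma u),\\
f_2&=-\sigma Zu-\nabla(\sigma\theta)-\rho u\cdot\nabla u+\operatorname{curl}H\times H,\\
f_3&=-\sigma Z\theta-\rho u\cdot\nabla\theta-(\rho\theta+\sigma)d+\epsilon\Phi .
\end{aligned}$$
This is system (1.4) of [1], with $\rho\partial_t$ written as $\partial_t+\sigma Z$.

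Let $\|\cdot\|_s$ and $\|\cdot\|_{p,s}$ be the norms of $H^s(\Omega)$ and $L^p(0,T;H^s(\Omega))$, and set
$$\|a\|_{X^s}=\|a\|_{\infty,s}+\|a\|_{2,s+1}.$$
The square root of the functional in [1, Definition 1.3] is equivalent, uniformly in $\epsilon$ and $T$, to
$$\begin{aligned}
M(T)={}&\|(U,ZU)\|_{X^1}+\|(u,\epsilon\sigma,\epsilon\theta)\|_{X^2}+\|Z^2(u,\theta)\|_{X^0}+\|Z^2(\sigma,H)\|_{\infty,0}\\
&+\|(\epsilon u,\epsilon H,\epsilon^2\sigma,\epsilon^2\theta)\|_{\infty,3}+\|\epsilon^2(u,\theta)\|_{2,4}\\
&+\|(\rho,H,\epsilon^2H_t)\|_{\infty,2}+\|H_t\|_{\infty,1}+\|\rho^{-1}\|_{L^\infty_{t,x}} .
\end{aligned}$$
In $M(0)$ the time integrals vanish and the time derivatives are computed from the equations.

Call initial data *admissible* if they lie in $H^3$, $\rho(0)>0$, $\operatorname{div}H(0)=0$, $M(0)<\infty$, and both $(u,\theta)(0)$ and $(u_t,\theta_t)(0)$ satisfy (3). Finiteness of $M(0)$ gives $Lu_t(0),\Delta\theta_t(0)\in L^2$. So the boundary conditions make sense through Green's formula, and elliptic regularity gives $(u_t,\theta_t)(0)\in H^2$. Neither $d(0)$ nor $\nabla q(0)$ is assumed small.

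**Theorem.** *For every $D>0$ there are $\epsilon_0,T,K_*>0$ with the following properties.*

**(a)** *For $0<\epsilon\le\epsilon_0$ and admissible data with $M(0)\le D$, the strong solution of (1)–(3) exists on $[0,T]$, has positive density and temperature, and satisfies $M(T)\le K_*$.*

**(b)** *Suppose also that $(u^\epsilon,H^\epsilon)(0)\rightharpoonup(u_*,h_*)$ in $H^2$ as $\epsilon\to0$. Let $P$ be the Leray projection and $Q=I-P$. Then, for every $\delta\in(0,1)$,*

- *$u^\epsilon\rightharpoonup v$ and $Qu^\epsilon\rightharpoonup0$, weakly in $L^2H^3$ and weakly-$*$ in $L^\infty H^2$;*
- *$Pu^\epsilon\to v$ in $C([0,T];H^{2-\delta})\cap L^2H^{3-\delta}$;*
- *$H^\epsilon\to h$ in $C([0,T];H^{2-\delta})$.*

*Here $(v,h)$ is the unique solution in $X^2\times L^\infty H^2$ of*
$$\begin{gathered}
v_t+v\cdot\nabla v+\nabla\pi=\mu\Delta v+\operatorname{curl}h\times h,\qquad h_t=\operatorname{curl}(v\times h),\qquad \operatorname{div}v=\operatorname{div}h=0,\\
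v\cdot n=0,\quad n\times\operatorname{curl}v=0\ \text{ on }\partial\Omega,\qquad (v,h)(0)=(Pu_*,h_*).
\end{gathered}\tag{4}$$

Parts (a) and (b) are Theorems 1.6 and 1.8 of [1]. The limit system displayed there omits the Lorentz force and the initial value of $h$. These are misprints, since both appear in the proof.

### Previous work

The only earlier proof that I know is that of Ou and Yang [1]. It extends the weighted energy method developed for isentropic flow in [2, 3], which is also the method of the recent paper [4]. The whole-space problem was treated by Jiang, Ju and Li [5]. For the Navier–Stokes equations with general Navier conditions, Masmoudi, Rousset and Sun [6] and Sun [7] obtained uniform bounds in conormal spaces.

The uniform bound in [1] takes nine lemmas. They include separate energy estimates for the vorticity, its time derivative, its higher derivatives, third spatial derivatives of $(\sigma,\theta)$, and mixed third derivatives. Each has its own term-by-term nonlinear estimates.

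### What is new

The contribution is a simpler proof.

1. Apart from the viscous heating, every term of $f=(f_1,f_2,f_3)$ has the form $a\,\partial b$, where $\partial$ is a spatial derivative or $Z$. We estimate this one expression (§3). The energy estimates then reduce to three linear identities (§4).
2. The coupled higher-order energy estimates and the boundary-trace lemma of [1] are replaced by the scalar equations (14) and (17). A single $L^1_tH^3$ estimate for (14) gives all the remaining spatial norms of $\sigma$ by interpolation.
3. Given compactness, the passage to the limit reduces to one algebraic identity, (19).

The proof also gives slightly more. It needs neither simple connectivity nor the approximation of the data by compatible $H^5$ data, both assumed in [1]. It bounds $\epsilon H$ in $L^\infty H^3$, as $M$ requires, whereas the estimate written in [1, §3.6] is for $\epsilon^2H$. Finally, (19) accounts for the whole acoustic self-interaction, while [1, §4.2] leaves out the term $Qu\operatorname{div}Qu$.

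Several ingredients are borrowed. The functional, and the choice to estimate $U,ZU$ in $H^1$ and $Z^2U$ in $L^2$, come from [1, 2]. The bootstrap and the use of entropy as a slow variable follow Métivier and Schochet [8]. The effective viscous flux is used as in Hoff [9]. Damping in $L^1_t$ is familiar from Danchin [10] and Haspot [11], and a damped transport equation also appears in [6]. The gradient structure of acoustic interactions is exploited as in Lions and Masmoudi [12]. No result of [1] is used.

## 2. Standard tools

Throughout, $0<\epsilon,T\le1$. The symbol $\lesssim$ hides constants depending only on $\Omega,\mu,\xi,\kappa$.

**Sobolev inequalities.** With $|a|_*=\|a\|_{L^\infty}+\|\nabla a\|_{L^3}$,
$$|a|_*^2\lesssim\|a\|_1\|a\|_2,\qquad\|a\|_{L^3}^2\lesssim\|a\|_0\|a\|_1,\qquad\|a\|_s^2\lesssim\|a\|_{s-1}\|a\|_{s+1},\tag{5}$$
$$\|ab\|_s\lesssim|a|_*\|b\|_s\quad(s=0,1),\qquad\|ab\|_s\lesssim\|a\|_{L^\infty}\|b\|_s+\|a\|_s\|b\|_{L^\infty}\quad(s\ge0).\tag{6}$$
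In particular, $H^2$ functions are multipliers of $H^s$ for $s=0,1,2$, and $X^2$ is an algebra.

**Elliptic estimates** [13, Chapter 5]. The projections $P,Q$ are bounded on every $H^s$, $s\ge0$. If $w\cdot n=0$, then
$$\|w\|_1\lesssim\|(w,\operatorname{div}w,\operatorname{curl}w)\|_0,\qquad\|Qw\|_{s+1}\lesssim\|\operatorname{div}w\|_s .\tag{7}$$
If $(w,b)$ satisfies (3), regularity for the Hodge and Neumann Laplacians gives
$$\|(w,b)\|_{s+2}\lesssim\|(\Delta w,\Delta b)\|_s+\|(w,b)\|_0 .\tag{8}$$
The same holds with $Lw$ in place of $\Delta w$, because $Lw=\Delta(\mu Pw+\lambda Qw)$ and $Pw,Qw$ satisfy the slip conditions.

The condition $n\times\operatorname{curl}w=0$ makes $\operatorname{curl}\operatorname{curl}w$ orthogonal to gradients. Hence
$$PLw=\mu P\Delta w=\mu\Delta Pw,\qquad QLw=\lambda Q\Delta w=\lambda\nabla\operatorname{div}w.\tag{9}$$

**Transport.** Let $u\cdot n=0$, $\|u\|_{1,3}\le1$, $\gamma\ge0$ and $s\in\{1,2,3\}$. If $z(0)\in H^s$ and $g\in L^1H^s$, then $z_t+u\cdot\nabla z+\gamma z=g$ has a unique solution $z\in C([0,T];H^s)$, and
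$$\|z\|_{\infty,s}+\gamma\|z\|_{1,s}\lesssim\|z(0)\|_s+\|g\|_{1,s}.\tag{10}$$
For $\gamma=0$ this is the usual estimate [14, Chapter 3]: extend the data to $\mathbb R^3$ and note that the flow preserves $\Omega$. Applied to $e^{\gamma t}z$, that estimate gives
$$\|z(t)\|_s\lesssim e^{-\gamma t}\|z(0)\|_s+\int_0^te^{-\gamma(t-t')}\|g(t')\|_s\,dt',$$
which implies (10).

**Compactness** [15]. Let $s>s'\ge0$. A family bounded in $L^pH^s$, with time derivatives bounded in $L^2L^2$, is relatively compact in $L^2H^{s'}$ if $p=2$, and in $C([0,T];H^{s'})$ if $p=\infty$.

**Fixed Mach number.** Let $V=\{(w,b)\in H^1:w\cdot n=0\}$. The following routine fact, whose counterpart is stated without proof in [1], is proved in the appendix.

**Proposition A.** *Admissible data generate a solution on a time interval whose length depends only on $\epsilon$ and an upper bound for $M(0)$. It satisfies $\rho>0$ and*
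$$(\sigma,H)\in C_tH^3,\qquad (u,\theta)\in C_tH^4\cap C^1_tH^2\cap C^2_tL^2,\qquad(u,\theta)_{tt}\in L^2_tV\cap H^1_tV'.$$
*It is unique among solutions with $M(T)<\infty$.*

Consequently $M$ is continuous in $T$, the solution is an admissible datum at each time, and it can be continued as long as $M$ stays bounded.

## 3. The nonlinear terms

Set $\eta=T^{1/4}+\epsilon^{1/2}$ and
$$\|a\|_{Y^s}=\|a\|_{2,s}+\|a\|_{1,s+1},\qquad[a]=\|(a,Za)\|_{X^1}+\|Z^2a\|_{X^0}+\|\epsilon a\|_{X^2}.$$

**Lemma 1.** *For $s=0,1$:*

- **(a)** $\|ab\|_{1,0}\lesssim\eta\|a\|_{X^1}\|b\|_{2,0}$ *and* $\|ab\|_{1,0}\lesssim\eta\|a\|_{X^0}\|b\|_{X^0}$;
- **(b)** $\|ab\|_{Y^s}\lesssim\eta\|a\|_{X^1}\|b\|_{X^s}$;
- **(c)** $\|\epsilon ab\|_{X^s}\lesssim\eta\,[a]\,\|b\|_{X^s}$;
- **(d)** $[\epsilon ab]\lesssim[a][b]$.

*Proof.* By (5) and Hölder's inequality in time,
$$\big\||a|_*\big\|_{L^2_t}\lesssim T^{1/4}\|a\|_{X^1},\qquad\|a\|_{L^2_tL^3}\lesssim T^{1/4}\|a\|_{X^0},\qquad\sup_t|\epsilon a|_*\lesssim\epsilon^{1/2}[a].$$
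The first two bounds and $H^1\subset L^6$ give (a). For (b) and (c), insert these bounds into the following consequences of (6):
$$\|ab\|_j\lesssim|a|_*\|b\|_j\quad(j=0,1),\qquad\|ab\|_2\lesssim|a|_*\|b\|_2+\|a\|_2|b|_*.$$

For (d), expand by Leibniz' rule. Part (c) covers every term except $(\epsilon a)(\epsilon b)$ in $X^2$ and $\epsilon Za\,Zb$ in $X^0$. The first is bounded because $X^2$ is an algebra. The second is bounded in $L^\infty L^2$ because $H^1\subset L^4$, and in $L^2H^1$ by (b). ∎

Equation (2) reads $H_t=\operatorname{curl}(u\times H)$. Hence, by (6),
$$\begin{gathered}
\|H_t\|_{\infty,1}\lesssim\|u\|_{\infty,2}\|H\|_{\infty,2},\qquad\|ZH\|_{\infty,2}\lesssim\|(u,H)\|_{\infty,2}\|\epsilon(u,H)\|_{\infty,3},\\
\|Z^2H\|_{X^0}\lesssim\|(u,Zu)\|_{X^1}\|(H,ZH)\|_{\infty,2}.
\end{gathered}\tag{11}$$

Suppose now that $M(T)\le R$. Call a quantity **small** if it is at most $C(R)\eta$. Let
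$$f^\sharp=Z^2f+\sigma Z^3(0,u,\theta).$$
This is $Z^2f$ with the terms containing third time derivatives removed.

**Lemma 2.** *If $M(T)\le R$, the following quantities are small:*

- **(S1)** $\|(f,Zf)\|_{Y^0}$;
- **(S2)** $\|f^\sharp\|_{1,0}$;
- **(S3)** $\|\epsilon f\|_{1,2}+\|\epsilon^2f\|_{X^1}+\|\epsilon Zf\|_{2,1}$;
- **(S4)** $\|Pf_2\|_{2,1}+\|\epsilon Pf_2\|_{\infty,1}$.

*Proof.* References (a)–(d) are to Lemma 1. First,
$$[\sigma]+[u]+[\theta]+[H]+[\rho u]+[\rho\theta]\le C(R).$$
For $u$ and $\theta$ this is contained in $M$. For $\sigma$, use also $Z^2\sigma=-\operatorname{div}(\rho Zu+\epsilon uZ\sigma)$. For $H$ use (11), and for $\rho u,\rho\theta$ use (d).

Apart from $\epsilon\Phi$, each component of $f$ is a sum of terms $\pm ac$ with $c=\partial b$. Here $a,b$ are components of the six fields above, and $\partial\in\{\partial_1,\partial_2,\partial_3,Z\}$. In every case
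$$\|(c,Zc)\|_{X^0}+\|\epsilon c\|_{X^1}\le C(R).$$

For (S1), apply (b) with $s=0$ to $ac$, $(Za)c$ and $aZc$.

For (S2), apply the second bound in (a) to $(Z^2a)c$ and $Za\,Zc$. If $\partial$ is spatial, then $\|Z^2c\|_{2,0}\le C(R)$, and the first bound in (a) applies to $aZ^2c$. If $\partial=Z$, then $aZ^2c$ is one of the removed terms.

For (S3), write
$$\epsilon ac=a(\epsilon c),\qquad\epsilon^2ac=\epsilon a(\epsilon c),\qquad\epsilon Z(ac)=(Za)(\epsilon c)+\epsilon aZc.$$
By (b) and (c), the four products on the right are small in $Y^1$, $X^1$, $Y^1$ and $X^0$, respectively.

Next, $\Phi$ is a linear combination of products $ee'$ of first spatial derivatives of $u$. Each factor satisfies
$$\|e\|_{X^1}+\|Ze\|_{X^0}+\|Z^2e\|_{2,0}+\|\epsilon e\|_{\infty,2}\lesssim R.$$
So (b) and (a) handle its contributions to (S1) and (S2). Since $\epsilon e$ is a multiplier, $\|\epsilon\Phi\|_{X^1}+\|\epsilon Z\Phi\|_{2,1}\le C(R)$. This suffices for (S3), where each norm carries a further factor $\epsilon$.

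Finally,
$$Pf_2=-P(\sigma Zu)+P(\operatorname{curl}H\times H-\rho u\cdot\nabla u).$$
The second term is bounded by $C(R)$ in $L^\infty H^1$. The first is handled by (b) and (c) with $s=1$. This proves (S4). ∎

## 4. The linear estimate

**Lemma 3.** *Let $W=(a,w,b)$ solve*
$$a_t+\epsilon^{-1}\operatorname{div}w=g_1,\quad rw_t+\epsilon^{-1}\nabla(a+b)-Lw=g_2,\quad rb_t+\epsilon^{-1}\operatorname{div}w-\kappa\Delta b=g_3,$$
*with the boundary conditions (3) on $(w,b)$.*

**(i)** *Let $r\in C^1_tH^2$, $\frac12\le r\le2$ and $\|r_t\|_{L^1L^\infty}\le1$. For weak solutions with $(w,b)\in L^2_tV\cap H^1_tV'$,*
$$\|a\|_{\infty,0}+\|(w,b)\|_{X^0}\lesssim\|W(0)\|_0+\|g\|_{1,0}.$$

**(ii)** *If $r=1$, $W\in H^1_tH^1$ and $(w,b)\in L^2H^2$, then*
$$\|a\|_{\infty,1}+\|(w,b)\|_{X^1}\lesssim\|W(0)\|_1+\|g_1\|_{1,1}+\|(g_2,g_3)\|_{2,0}.$$

**(iii)** *If, in addition to the hypotheses of (ii), $w\in L^2H^3\cap H^1_tH^2$, then*
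$$\|Pw\|_{X^2}\lesssim\|w(0)\|_2+\|Pg_2\|_{2,1}.$$

*Proof.* (i) Test with $W$. This is legitimate because $\sqrt r\,(w,b)\in L^2_tV\cap H^1_tV'$. The singular terms cancel since $w\cdot n=0$, leaving
$$\frac12\frac{\mathrm d}{\mathrm dt}\int\big(a^2+r|w|^2+rb^2\big)+\lambda\|\operatorname{div}w\|_0^2+\mu\|\operatorname{curl}w\|_0^2+\kappa\|\nabla b\|_0^2=(g,W)+\frac12\int r_t\big(|w|^2+b^2\big).$$
Apply Grönwall's inequality and (7).

(ii) Test the gradient of the first equation with $\nabla a$, and the other two equations with $-\Delta w$ and $-\Delta b$. By (9) and $\partial_nb=0$, the coefficient of $\epsilon^{-1}$ is
$$(\nabla\operatorname{div}w,\nabla a)-(\nabla(a+b),\nabla\operatorname{div}w)+(\nabla\operatorname{div}w,\nabla b)=0.$$
Therefore
$$\begin{aligned}
\frac12\frac{\mathrm d}{\mathrm dt}\|(\nabla a,\operatorname{div}w,\operatorname{curl}w,\nabla b)\|_0^2&+\lambda\|Q\Delta w\|_0^2+\mu\|P\Delta w\|_0^2+\kappa\|\Delta b\|_0^2\\
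&=(\nabla g_1,\nabla a)-(g_2,\Delta w)-(g_3,\Delta b).
\end{aligned}$$
Conclude by Young's inequality, (7), (8) and (i).

(iii) By (9), $v=Pw$ solves $v_t-\mu\Delta v=Pg_2$. Testing with $v$ bounds $\|v\|_{\infty,0}$. Now take the curl of this equation, square, and integrate over $\Omega$. Since $n\times\operatorname{curl}v_t=0$, we get
$$\|\operatorname{curl}v_t\|_0^2+\mu\frac{\mathrm d}{\mathrm dt}\|\Delta v\|_0^2+\mu^2\|\operatorname{curl}\Delta v\|_0^2=\|\operatorname{curl}Pg_2\|_0^2 .$$
The field $\Delta v=P\Delta w$ is divergence-free and tangent to the boundary. So (7) bounds $\|\Delta v\|_{X^0}$, and (8) finishes the proof. ∎

## 5. The uniform bound

**Proposition 4.** *Let $M(0)\le D$. There are $K_*=K_*(D)\ge D$ and, for each $R$, a number $\eta_0(R)>0$ such that*
$$M(T)\le R\ \text{ and }\ \eta\le\eta_0(R)\quad\Longrightarrow\quad M(T)\le K_*.$$

*Proof.* Only finitely many small quantities occur below. Choose $\eta_0(R)$ so that all of them are at most $\frac12$. Among them are
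$$\|\epsilon(\sigma,\theta)\|_{L^\infty_{t,x}},\qquad\|u\|_{1,3},\qquad\|\rho_t\|_{L^1L^\infty}=\|Z\sigma\|_{L^1L^\infty}.$$
Thus the density and temperature lie in $[\frac12,\frac32]$, estimate (10) applies, and $r=\rho$ is allowed in Lemma 3(i). The letter $K$ denotes constants that may depend on $D$ but not on $R,\epsilon,T$.

**Step 1: energy.** Apply Lemma 3(ii) to $U$ and $ZU$, and Lemma 3(iii) to $U$. Since $\partial_t+\sigma Z=\rho\partial_t$, the triple $Z^2U$ solves the linear system with $r=\rho$ and $g=f^\sharp$. Apply Lemma 3(i) to it. By (S1), (S2) and (S4),
$$\|(\sigma,Z\sigma)\|_{\infty,1}+\|Z^2\sigma\|_{\infty,0}+\|(u,\theta,Zu,Z\theta)\|_{X^1}+\|Z^2(u,\theta)\|_{X^0}+\|Pu\|_{X^2}\le K.\tag{12}$$

**Step 2: temperature.** The third equation in (1) gives
$$\kappa\Delta(\epsilon^2\theta)=\epsilon Z\theta+\epsilon d-\epsilon^2f_3,\qquad\kappa\Delta(\epsilon Z\theta)=Z^2\theta+Zd-\epsilon Zf_3 .$$
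The first right-hand side is small in $X^1$, by (S3) and $M(T)\le R$. The second is at most $K$ in $L^2H^1$, by (12) and (S3). So (8) gives
$$\|\epsilon^2\theta\|_{X^3}+\|\epsilon Z\theta\|_{2,3}+\|\epsilon\theta\|_{X^2}\le K,\tag{13}$$
where the last term is bounded by interpolation: $\|\epsilon\theta\|_{X^2}^2\lesssim\|\theta\|_{X^1}\|\epsilon^2\theta\|_{X^3}$.

**Step 3: pressure.** Introduce the effective viscous flux and the relaxation time
$$G=q-\lambda\epsilon d,\qquad\tau=\lambda\epsilon^2.$$
By (9), the momentum equation gives $\nabla G=Q(\epsilon f_2-Zu)$. Hence, by (12) and (S3),
$$\|G\|_{1,3}+\|ZG\|_{2,2}\le K.$$
Multiply the first equation in (1) by $\tau$, and substitute $\lambda\epsilon d=q-G$ and $\sigma=q-\theta$. This yields
$$\boxed{\ \tau(q_t+u\cdot\nabla q)+q=G+\tau(\theta_t+u\cdot\nabla\theta-\sigma d).\ }\tag{14}$$

The right-hand side is at most $K$ in $L^1H^3$. Indeed, $\tau\theta_t=\lambda\epsilon Z\theta$ is covered by (13), and the two products are small by (6):
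$$\begin{aligned}
\epsilon^2\|u\cdot\nabla\theta\|_{1,3}&\lesssim T^{1/2}\|u\|_{X^2}\|\epsilon^2\theta\|_{X^3},\\
\epsilon^2\|\sigma d\|_{1,3}&\lesssim\|\sigma\|_{L^2L^\infty}\|\epsilon^2u\|_{2,4}+\|\epsilon^2\sigma\|_{\infty,3}\|u\|_{1,3}.
\end{aligned}$$
Also $\tau\|q(0)\|_3\le K$. So (10), with $z=\tau q$ and $\gamma=1/\tau$, gives
$$\|\epsilon^2q\|_{\infty,3}+\|q\|_{1,3}\le K.\tag{15}$$

Now interpolate:
$$\|q\|_{2,2}^2\lesssim\|q\|_{\infty,1}\|q\|_{1,3},\qquad\|\epsilon q\|_{\infty,2}^2\lesssim\|q\|_{\infty,1}\|\epsilon^2q\|_{\infty,3},\qquad\|\epsilon q\|_{2,3}^2\le\|\epsilon^2q\|_{\infty,3}\|q\|_{1,3}.$$
All three are at most $K$, by (12) and (15). Use $\sigma=q-\theta$, and apply (8) and (S3) to $\epsilon Lu=Zu+\nabla q-\epsilon f_2$. We obtain
$$\|\sigma\|_{X^1}+\|\epsilon\sigma\|_{X^2}+\|\epsilon^2\sigma\|_{\infty,3}+\|\epsilon^2u\|_{2,4}+\|\epsilon u\|_{1,4}\le K.\tag{16}$$

**Step 4: velocity.** Substitute $\sigma=G+\lambda\epsilon d-\theta$ into $Z\sigma+d=\epsilon f_1$:
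$$\tau d_t+d=Z\theta-ZG+\epsilon f_1.\tag{17}$$
This is an ordinary differential equation in $H^2$, and $\tau\|d(0)\|_2^2\le K$. Taking its $H^2$ inner product with $d$ gives
$$\|\epsilon d\|_{\infty,2}+\|d\|_{2,2}\le K+C\|\epsilon f_1\|_{2,2}.$$
Directly from $d=\epsilon f_1-Z\sigma$, we also have $\|d\|_{\infty,1}\le K+\|\epsilon f_1\|_{\infty,1}$. By (7) and the bound on $Pu$ in (12),
$$\|u\|_{X^2}+\|\epsilon Qu\|_{\infty,3}\le K+C\|\epsilon f_1\|_{X^1}.\tag{18}$$

By (6),
$$\|\epsilon f_1\|_{X^1}\lesssim\|\epsilon\sigma\|_{L^\infty_{t,x}}\|u\|_{X^2}+\|\epsilon\sigma\|_{X^2}\|u\|_{L^\infty_{t,x}}.$$
The first product is small. The second is at most $K\|u\|_{X^2}^{1/2}$, by (5), (12) and (16). Young's inequality therefore bounds both sides of (18) by $K$. It follows that $\|Z\sigma\|_{X^1}=\|\epsilon f_1-d\|_{X^1}\le K$.

Finally, $\mu\Delta(\epsilon Pu)=P(Zu-\epsilon f_2)$ is at most $K$ in $L^\infty H^1$, by (12) and (S4). With (8) and (18), this gives $\|\epsilon u\|_{\infty,3}\le K$.

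**Step 5: magnetic field.** Apply (10) to (2), with $s=2$ and $s=3$:
$$\begin{aligned}
\|H\|_{\infty,2}&\lesssim D+\|u\|_{1,3}\|H\|_{\infty,2},\\
\|\epsilon H\|_{\infty,3}&\lesssim D+\|u\|_{1,3}\|\epsilon H\|_{\infty,3}+\|H\|_{\infty,2}\|\epsilon u\|_{1,4}.
\end{aligned}$$
The products containing $\|u\|_{1,3}$ are small. So $\|H\|_{\infty,2}\le K$, and then $\|\epsilon H\|_{\infty,3}\le K$ by (16). The time derivatives of $H$ are bounded by (11). The norms of $\rho$ and $\rho^{-1}$ are bounded by (16) and $\rho\ge\frac12$.

Every term of $M(T)$ is now bounded by $K$. ∎

**Proof of Theorem (a).** Take $R=2K_*$, and choose $T,\epsilon_0\le1$ with $T^{1/4}+\epsilon_0^{1/2}\le\eta_0(R)$. The continuous function $M$ starts at a value at most $K_*$. By Proposition 4 it takes no value in $(K_*,2K_*]$ at times up to $T$. So it stays at most $K_*$, and Proposition A continues the solution to $[0,T]$. ∎

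## 6. The limit

We prove part (b), omitting the superscript $\epsilon$.

**Compactness.** Let $S=\theta-\sigma$ be the linearized entropy. The equations for $Pu$, $H$ and $S$ contain no singular term:
$$(Pu)_t=\mu\Delta Pu+Pf_2,\qquad H_t=\operatorname{curl}(u\times H),\qquad S_t=\kappa\Delta\theta+f_3-f_1.$$
Their right-hand sides are bounded in $L^2L^2$, by part (a) and (S1). Hence any sequence $\epsilon\to0$ has a subsequence along which $Pu\to v$ and $H\to h$ in the strong topologies of the theorem, and $S$ converges in $L^2H^{7/4}\subset L^2L^\infty$. The limit $(v,h)$ lies in $X^2\times L^\infty H^2$. It inherits the divergence constraints, boundary conditions and initial values in (4).

Both $d=\epsilon(f_1-\sigma_t)$ and $\nabla q=\epsilon(Lu+f_2-u_t)$ tend to zero in distributions. Being bounded, they tend to zero weakly in $L^2L^2$. By (7), $Qu$ is a bounded linear function of $d$. With the bound in $X^2$, this gives $Qu\rightharpoonup0$ and $u\rightharpoonup v$ as stated.

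**The equations.** We have
$$Zu=-\nabla q+\epsilon(Lu+f_2),\qquad\sigma\nabla q=\tfrac14\nabla(q^2)-\tfrac12S\nabla q,\qquad u\cdot\nabla u=(\operatorname{curl}Pu)\times u+\tfrac12\nabla|u|^2 .$$
Since $P$ annihilates gradients,
$$Pf_2=P\Big(\operatorname{curl}H\times H-(\operatorname{curl}Pu)\times u-\tfrac12S\nabla q\Big)-\epsilon P\big(\sigma(Lu+f_2+u\cdot\nabla u)\big).\tag{19}$$
The last term is $O(\epsilon)$ in $L^1L^2$, because $\sigma$ is bounded in $L^2L^\infty$. Each of the other three products has one factor converging strongly in $L^2L^\infty$, namely $H$, $\operatorname{curl}Pu$ or $S$. Its other factor converges weakly in $L^2L^2$. Since $\nabla q\rightharpoonup0$, we obtain
$$v_t-\mu\Delta v=P(\operatorname{curl}h\times h-v\cdot\nabla v).$$
This is the momentum equation in (4), with $\nabla\pi=Q(\operatorname{curl}h\times h-v\cdot\nabla v)$. Likewise $u\times H\rightharpoonup v\times h$, which gives the induction equation.

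**Uniqueness.** Let $(v,h)$ and $(v',h')$ solve (4) in $X^2\times L^\infty H^2$, and put $w=v-v'$, $k=h-h'$. Constants may now depend on the two solutions. By (6),
$$\|w_t-\mu\Delta w\|_0\le C\|(w,k)\|_1 .$$
Moreover,
$$k_t+v\cdot\nabla k=k\cdot\nabla v+h'\cdot\nabla w-w\cdot\nabla h',$$
and the $H^1$ norm of the right-hand side is at most $C(\|v\|_3\|k\|_1+\|w\|_2)$. On a short interval $[0,t]$, apply Lemma 3(ii) to $(0,w,0)$ and (10) to $k$:
$$\|w\|_{X^1}+\|k\|_{\infty,1}\le Ct^{1/2}\big(\|w\|_{X^1}+\|k\|_{\infty,1}\big).$$
So $w=k=0$ on a short interval, and by iteration on $[0,T]$. Since the limit is unique, the whole family converges. ∎

## Appendix. Proof of Proposition A

Here $\epsilon$ is fixed, and $K$ depends on $\epsilon$ and an upper bound for $M(0)$. Put $y=(u,\theta)$, $B=(\rho,H)$ and $A=(1-L,\,1-\kappa\Delta)$. The operator $A:V\to V'$ is symmetric and coercive. Its domain $D(A)$ in $L^2$ consists of the $H^2$ fields satisfying (3). The system reads
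$$B_t+u\cdot\nabla B=(-\rho d,\ H\cdot\nabla u-Hd),\qquad\rho y_t+Ay=F(B,y,\nabla B,\nabla y),$$
with $F$ a polynomial. The constraint $\operatorname{div}H=0$ propagates, because $\operatorname{div}H$ solves the continuity equation.

Let $y_j=\partial_t^jy(0)$, computed from the equations. Then $y_2\in L^2$ and $y_1\in D(A)$. Also $y_0\in H^4$, since $Ay_0=F(0)-\rho(0)y_1\in H^2$. All three norms are at most $K$.

Let $\mathcal B$ be the set of $\bar y$ satisfying (3), $\bar y(0)=y_0$, $\bar y_t(0)=y_1$ and
$$\|\bar y\|_{\infty,4}+\|\bar y_t\|_{\infty,2}+\|\bar y_{tt}\|_{X^0}\le R.$$
It is closed in $X^1$ by weak compactness. For $R\ge K$ it contains $y_0+A^{-1}(1-e^{-tA})y_1$. Below, $T$ is taken sufficiently short in terms of $R$ and $K$.

**A self-map of $\mathcal B$.** For $\bar y\in\mathcal B$, integration in time and interpolation give $\|\bar y\|_{\infty,3}+\|\bar y_t\|_{\infty,1}\le K$. Solve the linear equation for $B$ with velocity $\bar u$. By (10), the equation itself, and integration along characteristics, $\rho>0$ and
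$$\|B\|_{\infty,3}+\|B_t\|_{\infty,2}+\|\rho^{-1}\|_{L^\infty_{t,x}}\le K,\qquad\|B_{tt}\|_{\infty,1}\le C(R).$$
Thus $\bar F=F(B,\bar y,\nabla B,\nabla\bar y)$ is bounded by $K$ in $C_tH^2\cap C^1_tL^2$, and $\|\bar F_{tt}\|_{2,0}\le C(R)$.

Solve the linear problem
$$\rho z_t+Az=\bar F_{tt}-2\rho_tz-\rho_{tt}\Big(y_1+\int_0^tz\Big),\qquad z(0)=y_2,$$
by Galerkin's method. The right-hand side has $L^1L^2$ norm at most $C(R)T^{1/2}(1+\|z\|_{X^0})$, so testing with $z$ gives $\|z\|_{X^0}\le K$. Moreover $z\in L^2_tV\cap H^1_tV'\subset C_tL^2$.

Define $y$ by $y_{tt}=z$, $y(0)=y_0$, $y_t(0)=y_1$. Integrating twice, and using the definitions of $y_1,y_2$ and $y_0,y_1\in D(A)$, gives $\rho y_t+Ay=\bar F$. Apply (8) successively to
$$Ay_t=\bar F_t-\rho_ty_t-\rho z,\qquad Ay=\bar F-\rho y_t .$$
This bounds $y_t$ in $C_tH^2$ and $y$ in $C_tH^4$ by $K$. Hence $\bar y\mapsto y$ maps $\mathcal B$ into itself once $R$ is large enough in terms of $K$.

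**Contraction.** Take two inputs, mark the second by a prime, and denote differences by $\delta$. Estimate (10) with $s=1$ gives $\|\delta B\|_{\infty,1}\le C(R)\|\delta\bar y\|_{X^1}$. Test
$$\rho\,\delta y_t+A\,\delta y=\delta\bar F-\delta\rho\,y'_t$$
with $\delta y_t$, and then use (8). This gives
$$\|\delta y\|_{X^1}\le C(R)\|\delta\bar F-\delta\rho\,y_t'\|_{2,0}\le C(R)T^{1/2}\|\delta\bar y\|_{X^1}.$$
So the map is a contraction for short $T$, and its fixed point is the required solution. The difference estimates use only norms contained in $M$, so they also prove uniqueness among solutions with $M(T)<\infty$. ∎
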